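\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\card}{card}
\newcommand{\Rhat}{\widehat{R}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}

\title{Central elements and the simplicity of Dedekind domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goodearl and Stafford showed that a Dedekind domain which is finitely generated as a complex algebra is commutative or simple. We give a short proof of their theorem, in its general form, that uses neither polynomial identities nor localization at ideals. It is enough to find one nonscalar central element in the quotient division ring.
\end{abstract}

\maketitle

\section*{Introduction}

The coordinate ring of a smooth affine complex curve and the Weyl algebra $A_1(\CC)$ are both Dedekind domains. The first is commutative, the second is simple, and Goodearl and Stafford \cite{GS} discovered that among finitely generated complex algebras there is no third possibility. The purpose of this note is to give a more direct proof of that fact.

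We begin with the terminology. The words \emph{noetherian} and \emph{hereditary} refer to both sides, and $Q$ denotes the Goldie quotient ring of a prime noetherian ring $R$. An ideal $N$ is \emph{invertible} if $NN^{-1}=N^{-1}N=R$ for some subbimodule $N^{-1}$ of $Q$. A \emph{Dedekind domain} is a hereditary noetherian domain whose nonzero ideals are all invertible. A domain $R$ has the \emph{restricted minimum condition} if the modules $R/bR$ and $R/Rb$ are artinian whenever $0\ne b\in R$.

\begin{theorem}[{\cite[Theorems 1 and 6]{GS}}]\label{main}
Let $R$ be a hereditary noetherian domain which is an algebra over an algebraically closed field $k$, and assume that $\dim_kR<\card k$.

{\rm(1)} If $R$ has a proper invertible ideal, then $R$ is commutative.

{\rm(2)} In particular, if $R$ is Dedekind, then it is commutative or simple.
\end{theorem}

The assumption on dimension holds for every finitely generated algebra over an uncountable field.

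The proof in \cite{GS}, which is the only earlier one known to us, goes through polynomial identities. It uses the Artin--Rees property to localize at an invertible ideal, a theorem of Lenagan to find the Krull dimension of the localization, and a lemma of Farkas and Small to obtain an identity. The structure theory of hereditary PI rings then makes $R$ a finite module over a Dedekind centre. After the transcendence degree of that centre has been bounded, Tsen's theorem applies.

Our argument asks for much less than an identity. If $x$ is \emph{any} central element of $Q$ outside $k$, then a count of eigenvalues shows that $k(x)R$ is finite dimensional over $k(x)$, and this leads straight to Tsen's theorem. The element $x$ is supplied by the following result, in which the field is arbitrary.

\begin{theorem}\label{centre}
Let $R$ be a noetherian domain with the restricted minimum condition which is an algebra over a field $k$. If $R$ has an ideal $N$ whose powers are distinct and of finite codimension, then the centre of $Q$ is strictly larger than $k$.
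\end{theorem}

Besides Ore fractions, the dual basis lemma and the Wedderburn--Artin theorem, the proofs of Theorems \ref{main} and \ref{centre} quote just two textbook facts.

\begin{itemize}
\item[(A)] If $D$ is a division ring with centre $k$ and $K\supseteq k$ is a field, then $K\otimes_kD$ is a simple ring \cite[Theorem 15.1]{La}.
\item[(B)] (Tsen) If $k$ is algebraically closed, then every finite dimensional division algebra over the rational function field $k(x)$ is commutative \cite[\S19.4]{Pi}.
\end{itemize}

Several of the ingredients have earlier sources. The expansion in powers of an element, in the proof of Theorem \ref{centre}, is suggested by the lemma of Farkas and Small \cite[Lemma 1.1]{FS} and its use in \cite{GS}. Lemma \ref{rank} is a form of Amitsur's cardinality argument \cite{Am}, and a similar count occurs in \cite[Sublemma 5]{GS}. Lemma \ref{finite}(1) is due to Webber and Chatters \cite{We,Ch}; we recall the usual proof. The closest work on the centre of $Q$ is that of Bell, Farina and Pendergrass-Rice \cite{BFP}, who relate it to extension of scalars for algebras whose nonzero ideals have finite codimension. In particular, the observation below that $R[x]/(x-\lambda)R[x]$ is finite dimensional appears in the proof of \cite[Proposition 4.1]{BFP}, where it is combined with PI theory.

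\section*{Proof of Theorems \ref{main} and \ref{centre}}

The plan for Theorem \ref{centre} is to make $Q$ act on a finite dimensional vector space over the Laurent series field $K=k((t))$.

\begin{proof}[Proof of Theorem \ref{centre}]
The completion $\Rhat=\varprojlim R/N^i$ maps onto every $R/N^i$, so both $R$ and $\Rhat$ are infinite dimensional over $k$. We claim that
\begin{equation}
\text{$b\Rhat$ and $\Rhat b$ have finite codimension in $\Rhat$ whenever $0\neq b\in R$.}\tag{$\dagger$}
\end{equation}
The descending chain of right ideals $bR+N^i$ stabilizes, so $N^s\subseteq bR+N^{s+1}$ for some $s$. Hence $N^{s+j}\subseteq bN^j+N^{s+j+1}$ for all $j\ge0$. If $y\in\Rhat$ vanishes in $R/N^s$, we can therefore choose $r_j\in N^j$ successively so that $y-b(r_0+\dots+r_j)$ vanishes in $R/N^{s+j+1}$. Then $y=b\sum_jr_j\in b\Rhat$. Thus $b\Rhat$ has codimension at most $\dim_kR/N^s$, and $(\dagger)$ follows by symmetry.

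Fix $0\ne a\in N$, and make $\Rhat$ a $(k[[t]],R)$-bimodule by letting $t$ act as left multiplication by $a$. By $(\dagger)$, we have $\Rhat=W+a\Rhat$ for a finite dimensional subspace $W$. On iterating this equation, each element of $\Rhat$ becomes a convergent sum $\sum_{n\geq 0}a^nw_n$ with $w_n\in W$. So a basis of $W$ generates $\Rhat$ over $k[[t]]$. A finitely generated torsion $k[[t]]$-module is finite dimensional over $k$, so $\Rhat$ is not torsion. Consequently
\[
M=K\otimes_{k[[t]]}\Rhat
\]
has finite dimension $d\ge1$ over $K$.

For $0\ne b\in R$, the $k[[t]]$-module $\Rhat/\Rhat b$ is torsion, by $(\dagger)$. Thus right multiplication by $b$ on $M$ is surjective, and hence bijective. The right action of $R$ on $M$ therefore extends to $Q$, and gives a $K$-algebra homomorphism $K\otimes_kQ\to M_d(K)$. If $Q$ had centre $k$, this map would be injective by (A). That would give $\dim_kQ\le d^2$, whereas $R$ is infinite dimensional.
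\end{proof}

The size of the field enters only through the next lemma. The \emph{rank} of a $k[t]$-module $V$ means the dimension of $k(t)\otimes_{k[t]}V$ over $k(t)$.

\begin{lemma}\label{rank}
If $V$ is a $k[t]$-module with $\dim_kV<\card k$, then there exists $\lambda\in k$ such that $\operatorname{rank}V\le\dim_kV/(t-\lambda)V$.
\end{lemma}

\begin{proof}
Take a free submodule $L\subseteq V$ of the same rank as $V$. Eigenvectors with distinct eigenvalues are linearly independent, so some $\lambda\in k$ is not an eigenvalue of $t$ on $V/L$. Then $L\cap(t-\lambda)V=(t-\lambda)L$. Hence $L/(t-\lambda)L$, whose dimension is the rank of $V$, embeds in $V/(t-\lambda)V$.
\end{proof}

To apply Theorem \ref{centre} we need two standard finiteness properties.

\begin{lemma}\label{finite}
Let $R$ and $k$ be as in Theorem \ref{main}. Then:

{\rm(1)} $R$ has the restricted minimum condition.

{\rm(2)} Every nonzero ideal $I$ of $R$ has finite codimension.
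\end{lemma}

\begin{proof}
(1) Let $0\ne b\in R$. For a right ideal $A\supseteq bR$, the dual $\operatorname{Hom}_R(A,R)$ is identified with $A^*=\{q\in Q:qA\subseteq R\}\subseteq Rb^{-1}$. Since $A$ is projective, the dual basis lemma gives $1\in AA^*$, and so $A=\{q\in Q:A^*q\subseteq R\}$. Thus $A\mapsto A^*$ is injective and reverses inclusions. As the left module $Rb^{-1}$ is noetherian, $R/bR$ is artinian. The other side is symmetric.

(2) By (1), the ring $R/I$ has finite length as a right module. By the Wedderburn--Artin theorem, each composition factor is a finite dimensional vector space over a division $k$-algebra $D$, and $\dim_kD\le\dim_kR$. It suffices to show that $D=k$. If $z\in D\smallsetminus k$, then $z-\lambda$ is a unit for every $\lambda\in k$, and $z$ is transcendental because $k$ is algebraically closed. So $D$ is a $k[z]$-module of positive rank with $(z-\lambda)D=D$ for all $\lambda$, contrary to Lemma \ref{rank}.
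\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Only (1) needs proof. Let $N$ be a proper invertible ideal. Its powers are nonzero, and they are distinct since $N^i=N^{i+1}$ would cancel to give $R=N$. By Lemma \ref{finite} and Theorem \ref{centre}, there is a central element $x\in Q\smallsetminus k$, necessarily transcendental over $k$. Put $S=R[x]\subseteq Q$. Since $R$ is infinite dimensional, $\dim_kS=\dim_kR<\card k$.

For each $\lambda\in k$, the ring homomorphism
\[
R\longrightarrow S/(x-\lambda)S
\]
is surjective, as $x$ and $\lambda$ agree in the factor ring. It is not injective: if $x-\lambda=uv^{-1}$ with $u,v\in R$ nonzero, then $u=(x-\lambda)v$ lies in the kernel. By Lemma \ref{finite}(2), therefore, $S/(x-\lambda)S$ is finite dimensional for every $\lambda$.

Lemma \ref{rank} now shows that $S$ has finite rank over $k[x]$. Thus the domain $k(x)S\subseteq Q$ is a finite dimensional $k(x)$-algebra, and hence a division algebra. It is commutative by (B), and it contains $R$.
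\end{proof}

Heredity was used only to obtain the restricted minimum condition, and invertibility only to keep the powers of $N$ distinct. The same proof therefore gives a little more.

\begin{corollary}
Let $R$ be a noetherian domain with the restricted minimum condition which is an algebra over an algebraically closed field $k$, with $\dim_kR<\card k$. Either $R$ is commutative or every ideal of $R$ has an idempotent power. \qed
\end{corollary}

Some appeal to Tsen's theorem, or to its proof, is to be expected, since over an uncountable field (B) is a special case of Theorem \ref{main}. Indeed, a maximal $k[x]$-order in a finite dimensional division algebra over $k(x)$ is a finitely generated Dedekind domain that is not simple (see \cite[\S5.3]{MR}).

\section*{Prime algebras over arbitrary fields}

The proof of Theorem \ref{main} is now complete. It bypasses the criterion for a polynomial identity on which the original proof rests, but that criterion is of independent interest, and we close by recovering it from the same completion.

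\begin{proposition}[{cf.\ \cite[Theorem 2]{GS}}]
Suppose that a prime noetherian algebra $R$ over a field $k$ has a proper invertible ideal $N$ of finite codimension $m$. Then $R$ embeds in $M_d(k[[t]])$ for some $d$, and so is a PI ring.
\end{proposition}

\begin{proof}
By Goldie's theorem, every nonzero ideal of $R$ contains a regular element. Let $a$ be any regular element of $N$. We start with the usual Artin--Rees argument for invertible ideals. The right ideals $R\cap aN^{-i}$ form an ascending chain, so they all lie in $aN^{-s}$ for some $s$. If $r\in R$ and $ar\in N^i$, then $arN^{-i}\subseteq R\cap aN^{-i}\subseteq aN^{-s}$. Cancelling $a$ and multiplying by $N^i$, we obtain
\begin{equation}
ar\in N^i\ \Longrightarrow\ r\in N^{i-s}\qquad(i\ge s).\tag{$\ddagger$}
\end{equation}
The case $r=1$ shows that $a\notin N^{s+1}$. Thus $\bigcap_iN^i$ contains no regular element, so it is zero and $R$ embeds in $\Rhat$. Let $t$ act on $\Rhat$ as left multiplication by $a$. By $(\ddagger)$ this action is injective, so $\Rhat$ is torsion-free over $k[[t]]$.

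Right multiplication by $N^j$ identifies the lattices of right submodules of $R/N$ and $N^j/N^{j+1}$. The latter is therefore an $R/N$-module of length at most $m$, and has dimension at most $m^2$. By $(\ddagger)$, left multiplication by $a$ on the finite dimensional space $R/N^i$ has kernel, and hence cokernel, of dimension at most $sm^2$. So the chain $aR+N^i$ stabilizes. This is all that was needed in the proof of Theorem \ref{centre} to make $\Rhat$ finitely generated over $k[[t]]$. Hence $\Rhat$ is a free $k[[t]]$-module of finite rank, on which $R$ acts faithfully from the right.
\end{proof}

\end{document}
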